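\documentclass[12pt]{article}
\usepackage{theorem}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sn}{\mathscr{S}_{nd}}
\newcommand{\Gn}{\mathscr{G}_{nd}}
\newcommand{\Kap}{\mathscr{K}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\boma}[1]{\mbox{\boldmath $#1$}}
\newcommand{\head}[1]{\par\vskip 0.2cm\noindent\textbf{#1}}
\newcommand{\fine}{\hfill$\diamond$\par\vskip 0.2cm}
\begin{document}

\begin{titlepage}
\begin{center}
{\huge A short derivation of the bounds for multiplication in Sobolev spaces.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1truecm}
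\begin{abstract}
Let $K_{nd}$ be the sharp constant in the inequality
$\|fg\|_n\leqs K_{nd}\|f\|_n\|g\|_n$ on $H^n(\R^d,\C)$, $n>d/2$. Morosi and
Pizzocchero bounded $K_{nd}$ from above by the supremum of a function of
hypergeometric type, and from below by two families of trial functions; they also
found the behavior of these bounds for $n\to(d/2)^+$ and $n\to+\infty$. We give a
short, self-contained proof of these results, with the same constants and the same
error terms. The upper bound is reduced to one Beta-type integral, without Bessel
functions. For large $n$, its supremum is enclosed between two explicit quantities
using only the inequality $1+z\leqs e^z$; no splitting of domains and no expansion of
Laplace integrals is needed for this. Each of the two lower bounds requires one short
lemma.
\end{abstract}
\vspace{1truecm}
\noindent\textbf{Keywords:} Sobolev spaces, inequalities, pointwise multiplication.
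\par\vspace{0.4truecm}
\noindent\textbf{AMS Subject classifications:} 46E35, 26D10, 33C05.
\end{titlepage}

\section{Introduction.}
Quantitative estimates for PDEs with polynomial nonlinearities often require a value for
the constant in
\[
\|fg\|_n\leqs K_{nd}\,\|f\|_n\|g\|_n\qquad\big(f,g\in H^n(\R^d,\C),\ n>d/2\big).
\]
Morosi and Pizzocchero \cite{MP} enclosed the sharp constant between computable bounds,
for every $d$ and every real $n>d/2$. With explicit $M_d$ and $T_d$, their bounds behave
as follows.

\noindent i) For $\nu:=n-d/2\to0^+$,
\[
\sqrt{\frac23}\,\frac{M_d}{\sqrt\nu}\,[1+O(\nu)]\leqs K_{nd}\leqs
\frac{M_d}{\sqrt\nu}\,[1+O(\nu)].
\]
ii) For $n\to+\infty$,
\[
\frac{(5/3)^{1/2}}{7^{1/4}}\,T_d\frac{(2/\sqrt3)^n}{n^{d/4}}\Big[1+O\Big(\frac1n\Big)\Big]
\leqs K_{nd}\leqs T_d\frac{(2/\sqrt3)^n}{n^{d/4}}\Big[1+O\Big(\frac1n\Big)\Big].
\]
The purpose of this paper is to prove these results in a simpler way. We obtain the full
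content of Propositions 2.2, 2.3 and 2.4 of \cite{MP}: the upper bound, which is the
central result, and both lower bounds. The numerical tables of \cite{MP}, and the
majorants $K^{++}_{nd}$ fitted there with numerically determined constants, are not
reconsidered.

The main simplification concerns the upper bound. This turns out to be the square root of
the maximum, over $w\in[0,1]$, of a multiple of
\[
\int_0^1dt\;t^{-1/2}(1-t)^{n-1}(1+3w)^n(1-w+wt)^{\nu-1/2}.
\]
For $\nu\leqs1/2$ the integrand increases with $w$. For large $n$, the point is that
$(1-t)(1+3w)$ and $3(1-w+wt)$ have sum $4-t$, which does not depend on $w$. This
gives a majorant of the integrand, valid for all $t$ and $w$, whose integral is
elementary and asymptotically exact.

\head{Connections with previous works.}
In \cite{MP}, the function to be maximized is computed from a Macdonald function, a radial
Fourier transform and an integral of three Bessel functions, proved in an appendix. The
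generalization in \cite{MP2} uses an integral of the same kind. The large $n$ analysis of
the maximum takes four lemmas of \cite{MP} (4.3--4.6); it splits the ranges of both
variables and applies twice an expansion theorem for Laplace integrals, proved in a second
appendix. Here the computation is replaced by Lemma \ref{lconv}, and the large $n$ analysis
by Lemma \ref{lkey}. For the lower bounds, Lemma \ref{lbes} does the main work of Lemmas
5.1--5.3 of \cite{MP}, and Lemma \ref{lfou} replaces Lemmas 6.3--6.5, which rest on the
asymptotics of $I_{d/2-1}$ and on four more Laplace integrals.

Several ingredients are borrowed. The initial Cauchy--Schwarz argument is the one of
\cite{MP}, which follows P\"oschel \cite{Pos}; see \cite{GM} for its history in the theory
of subconvolutive weights. Lemma \ref{lconv} is the standard evaluation of a one-loop
integral by Feynman's parameter \cite{Fey}; the value of this convolution is known in
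physics \cite{BD} and, in series form, in statistics \cite{BV}. The trial functions come
from \cite{MP0,MP}, and the choice of their parameters from \cite{MP}. Maximizing under the
integral sign is done, on part of the domain, in Lemma 4.4 of \cite{MP}. The factorization
of a derivative in Lemma \ref{lbes}, and the two cases considered after it, are also in
\cite{MP}. Lemma \ref{lfou} is an instance of Laplace's method in $\R^d$, which we prove
directly. We have not found the argument of Lemma \ref{lkey} in the literature.

\head{Organization of the paper.}
Section \ref{desc} contains the statements, and Section \ref{back} the textbook formulas
that we use. The upper bound is proved in Section \ref{upper}, the lower bounds in Sections
\ref{sbes} and \ref{sfou}. No result of \cite{MP} is assumed.

\head{Fourier transforms and Sobolev spaces.}
We write $\FF f(k)=(2\pi)^{-d/2}\int_{\R^d}dx\,e^{-ik\cdot x}f(x)$, and $*$ for convolution.
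The space $H^n(\R^d,\C)$ consists of the $f\in L^2$ for which
\[
\|f\|_n^2:=\int_{\R^d}dk\,\frac{|\FF f(k)|^2}{G_{nd}(k)}<+\infty,\qquad
G_{nd}(k):=\frac1{(1+|k|^2)^n}.
\]
If $n>d/2$ and $f,g\in H^n$, then $\FF f,\FF g\in L^1\cap L^2$ and
$\FF(fg)=(2\pi)^{-d/2}\,\FF f*\FF g$.

\head{Other notations. Some useful functions.}
Throughout, $d\geqs1$ is a fixed integer, $n>d/2$ is real, and
\begin{equation}
\nu:=n-\frac d2,\qquad\mu:=\nu-\frac12,\qquad
\omega_d:=\frac{\pi^{d/2}}{\Gamma(d/2)},\qquad C_{nd}:=\frac{\Gamma(n+\nu)}{\Gamma(2n)}.
\end{equation}
We use the Beta function $\Be(\alpha,\beta)=\Gamma(\alpha)\Gamma(\beta)/\Gamma(\alpha+\beta)$,
the Gauss hypergeometric function $F(\alpha,\beta,\gamma;z)$ and the Pochhammer symbol
$(\alpha)_\ell$, with the conventions $(\alpha)_0=1$, $(-1)!!=1$, $0\in\N$. For $u\geqs0$ and
$\alpha,\beta,\la>0$ we put
\begin{align}
F_{nd}(u)&:=F(n+\nu,\,n,\,n+\tfrac12;\,-u),\\
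E_n(\alpha,\beta;\la)&:=\Be(\alpha,\beta)\,F(-n,\,\alpha,\,\alpha+\beta;\,1-\la^2).\label{defE}
\end{align}

\section{Description of the main results.}\label{desc}
\begin{prop}
\textbf{Definition.} $K_{nd}$ is the least $K\geqs0$ such that
$\|fg\|_n\leqs K\|f\|_n\|g\|_n$ for all $f,g\in H^n(\R^d,\C)$.
\end{prop}

\head{Upper bounds on $\boma{K_{nd}}$.}
The following is the main statement; it is proved in Section \ref{upper}.
\begin{prop}\label{pupper}
\textbf{Proposition.} i) Let $\Sn(u):=(4\pi)^{-d/2}C_{nd}\,(1+4u)^nF_{nd}(u)$. This function is
positive and bounded on $[0,+\infty)$, and
\begin{equation}\label{kplus}
K_{nd}\leqs K^+_{nd}:=\sqrt{\sup_{u\geqs0}\Sn(u)}.
\end{equation}
Its values at the endpoints are
\begin{equation}\label{ends}
\Sn(0)=\frac{C_{nd}}{(4\pi)^{d/2}},\qquad
\Sn(+\infty)=\frac{\Gamma(1+\nu)}{2^{d-1}\pi^{d/2}\,\nu\,\Gamma(n)}.
\end{equation}
ii) If $0<\nu\leqs1/2$, then $\Sn$ is increasing and $K^+_{nd}=\sqrt{\Sn(+\infty)}$. For
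$\nu\to0^+$,
\begin{equation}\label{asmall}
K^+_{nd}=\frac{M_d}{\sqrt\nu}\,[1+O(\nu)],\qquad
M_d:=\frac1{2^{d/2-1/2}\pi^{d/4}\sqrt{\Gamma(d/2)}}.
\end{equation}
iii) For $n\to+\infty$, with $T_d:=3^{d/4+1/4}/(2^d\pi^{d/4})$,
\begin{equation}\label{alarge}
K^+_{nd}=\sqrt{\Sn(1/2)}\,\Big[1+O\Big(\frac1n\Big)\Big]
=T_d\,\frac{(2/\sqrt3)^n}{n^{d/4}}\Big[1+O\Big(\frac1n\Big)\Big].
\end{equation}
\end{prop}

\head{``Bessel'' lower bounds on $\boma{K_{nd}}$.}
Every nonzero $f\in H^n$ gives $K_{nd}\geqs\|f^2\|_n/\|f\|_n^2$. The first trial functions are
the rescaled Bessel potential kernels $g_\la(x):=(\FF^{-1}G_{nd})(\la x)$, $\la>0$. They are
treated in Section \ref{sbes}.
\begin{prop}\label{pbes}
\textbf{Proposition.} i) For all $\la>0$ one has
$K_{nd}\geqs\Kap^B_{nd}(\la):=\|g_\la^2\|_n/\|g_\la\|_n^2$, where
\begin{align}
\|g_\la\|_n^2&=\frac{\omega_d}{\la^d}\,E_n(\tfrac d2,\nu;\la),\label{b1}\\
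\|g_\la^2\|_n^2&=\frac{\omega_dC_{nd}^2}{\la^d}
\int_0^{+\infty}du\,u^{d/2-1}(1+4\la^2u)^nF_{nd}^2(u).\label{b2}
\end{align}
In particular, with $a_\ell:=(n)_\ell(-\mu)_\ell/\big((n+\frac12)_\ell\,\ell!\big)$,
\begin{align}
\|g_\la\|_n^2&=\frac{\omega_d}{\la^d}\sum_{\ell=0}^n\binom n\ell
\Be(\ell+\tfrac d2,\,n+\nu-\ell)\,\la^{2\ell}&&\mbox{if }n\in\N,\label{b3}\\
\|g_\la^2\|_n^2&=\frac{\omega_dC_{nd}^2}{\la^d}\sum_{\ell,m=0}^{\mu}a_\ell a_m\,
E_n(\tfrac d2+\ell+m,\nu;2\la)&&\mbox{if }\mu\in\N.\label{b4}
\end{align}
ii) Let $0<\nu\leqs1/2$, and define (with $1/\Gamma(0):=0$)
\[
P:=\frac{\Gamma(n+\frac12)\Gamma(1+\nu)}{\sqrt\pi\,\Gamma(n+\nu)},\quad
Q:=\frac{\Gamma(n+\frac12)\Gamma(1-\nu)}{\Gamma(n)\Gamma(\frac12-\nu)},\quad
q:=\begin{cases}Q&\mbox{if }P\geqs Q,\\P-\nu&\mbox{if }P<Q,\end{cases}
\]
\[
\Gn(\la):=\frac{\omega_dC_{nd}^2}{\nu^2\la^d}\Big[P^2E_n(\tfrac d2,\nu;2\la)
-2PQ\,E_n(\tfrac d2,2\nu;2\la)+q^2E_n(\tfrac d2,3\nu;2\la)\Big].
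\]
Then $\|g_\la^2\|_n^2\geqs\Gn(\la)$, so that
$\Kap^B_{nd}(\la)\geqs\Kap^{BB}_{nd}(\la):=\sqrt{\max(\Gn(\la),0)}\big/\|g_\la\|_n^2$. For fixed
$\la$ and $\nu\to0^+$,
\begin{equation}\label{b5}
\Kap^{BB}_{nd}(\la)=\sqrt{\frac23}\,\frac{M_d}{\sqrt\nu}\,[1+O(\nu)].
\end{equation}
\end{prop}
The formulas of \cite{MP} are recovered by writing out \eqref{defE}. The maximum with $0$
only ensures that the square root is defined for every $\la$.

\head{``Fourier'' lower bounds on $\boma{K_{nd}}$.}
The second trial functions are $f_{p\sigma}(x):=e^{ipx_1-\sigma|x|^2/2}$, with $p,\sigma>0$;
note that $f_{p\sigma}^2=f_{2p,2\sigma}$. They are treated in Section \ref{sfou}.
\begin{prop}\label{pfou}
\textbf{Proposition.} i) For all $p,\sigma>0$ one has
$K_{nd}\geqs\Kap^F_{nd}(p,\sigma):=\|f_{2p,2\sigma}\|_n/\|f_{p\sigma}\|_n^2$. With $I_\alpha$ the
modified Bessel function,
\begin{equation}\label{f1}
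\|f_{p\sigma}\|_n^2=\frac{2\pi^{d/2}}{\sigma^{d/2+1}p^{d/2-1}}\int_0^{+\infty}d\rho\,
\rho^{d/2}(1+\rho^2)^ne^{-\frac{\rho^2+p^2}\sigma}I_{d/2-1}\Big(\frac{2p\rho}\sigma\Big).
\end{equation}
For integer $n$, this equals
\begin{equation}\label{f2}
\pi^{d/2}\sum_{0\leqs i\leqs j\leqs\ell\leqs n}\binom n\ell\binom\ell j\binom{2j}{2i}
\frac{(2i-1)!!}{2^i}\Big(\frac{d-1}2\Big)_{\ell-j}p^{2j-2i}\sigma^{\ell+i-j-d/2}.
\end{equation}
ii) For $n\to+\infty$,
\begin{equation}\label{f3}
K^{FF}_{nd}:=\Kap^F_{nd}\Big(\frac1{2\sqrt2},\frac3{4n}\Big)
=\frac{(5/3)^{1/2}}{7^{1/4}}\,T_d\,\frac{(2/\sqrt3)^n}{n^{d/4}}\Big[1+O\Big(\frac1n\Big)\Big].
\end{equation}
\end{prop}

\section{Some background.}\label{back}
The special function formulas quoted here are standard; see, e.g., \cite{Olv}.

\head{Gamma and Beta functions.}
For $\alpha,\beta>0$,
\begin{equation}\label{beta}
\Be(\alpha,\beta)=\int_0^1ds\,s^{\alpha-1}(1-s)^{\beta-1}
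=\int_0^{+\infty}du\,\frac{u^{\alpha-1}}{(1+u)^{\alpha+\beta}}.
\end{equation}
We also need the duplication formula and the asymptotics of a ratio:
\begin{equation}\label{gam}
\Be(n,n)=2^{1-2n}\Be(n,\tfrac12),\qquad
\frac{\Gamma(z+\alpha)}{\Gamma(z)}=z^\alpha\Big[1+O\Big(\frac1z\Big)\Big]
\quad(\alpha\in\R,\ z\to+\infty).
\end{equation}
For $A_1,A_2>0$, the substitution $s=\theta A_1/(\theta A_1+(1-\theta)A_2)$ in $\Be(n,n)$ gives
Feynman's identity
\begin{equation}\label{fey}
\frac1{(A_1A_2)^n}=\frac1{\Be(n,n)}\int_0^1d\theta\,
\frac{[\theta(1-\theta)]^{n-1}}{[\theta A_1+(1-\theta)A_2]^{2n}}.
\end{equation}

\head{Radial integrals.}
For measurable $\varphi\geqs0$ and $\la>0$,
\begin{equation}\label{rad}
\int_{\R^d}dk\,\varphi(|k|^2/\la^2)=\omega_d\,\la^d\int_0^{+\infty}du\,u^{d/2-1}\varphi(u).
\end{equation}

\head{Hypergeometric function.}
For $z<1$, the function $F(\alpha,\beta,\gamma;z)$ is analytic in $\alpha,\beta\in\R$, $\gamma>0$,
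and $F(\alpha,\beta,\beta;z)=(1-z)^{-\alpha}$. For $\gamma>\beta>0$ it is given by Euler's integral
\begin{equation}\label{euler}
F(\alpha,\beta,\gamma;z)=\frac1{\Be(\beta,\gamma-\beta)}
\int_0^1ds\,s^{\beta-1}(1-s)^{\gamma-\beta-1}(1-zs)^{-\alpha}.
\end{equation}
Putting $s=u/(1+u)$, we get
\begin{equation}\label{intE}
E_n(\alpha,\beta;\la)=\int_0^{+\infty}du\,\frac{u^{\alpha-1}(1+\la^2u)^n}{(1+u)^{n+\alpha+\beta}}.
\end{equation}

\section{Proofs for the upper bounds on $\boma{K_{nd}}$.}\label{upper}
For $w\in[0,1]$, let
\begin{equation}\label{phi}
\Phi(w):=\frac1{\Be(n,\frac12)}\int_0^1dt\;t^{-1/2}(1-t)^{n-1}(1-w+wt)^\mu.
\end{equation}
Since $t\leqs1-w+wt\leqs1$ and $\mu>-1/2$, this function is positive and, by dominated
convergence, continuous on $[0,1]$. By \eqref{beta}, $\Phi(0)=1$ and
$\Phi(1)=\Be(n,\nu)/\Be(n,\frac12)$.

\begin{prop}\label{lconv}
\textbf{Lemma.} Let $k\in\R^d$, $u:=|k|^2/4$ and $w:=u/(1+u)$. Then
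\begin{equation}\label{conv}
(G_{nd}*G_{nd})(k)=\pi^{d/2}C_{nd}\,F_{nd}(u),\qquad F_{nd}(u)=\frac{\Phi(w)}{(1+u)^n}.
\end{equation}
\end{prop}
\textbf{Proof.} Use \eqref{fey} with $A_1=1+|k-h|^2$ and $A_2=1+|h|^2$. Then
\[
\theta A_1+(1-\theta)A_2=D+|h-\theta k|^2,\qquad D:=1+4u\,\theta(1-\theta),
\]
and $\int_{\R^d}dh\,(D+|h|^2)^{-2n}=\pi^{d/2}C_{nd}D^{-n-\nu}$ by \eqref{rad} and \eqref{beta}.
Integrating first in $h$, and then putting $s=4\theta(1-\theta)$, we obtain
\begin{align*}
\frac{(G_{nd}*G_{nd})(k)}{\pi^{d/2}C_{nd}}
&=\frac1{\Be(n,n)}\int_0^1d\theta\,\frac{[\theta(1-\theta)]^{n-1}}{D^{n+\nu}}\\
&=\frac1{\Be(n,\frac12)}\int_0^1ds\,\frac{s^{n-1}(1-s)^{-1/2}}{(1+us)^{n+\nu}}.
\end{align*}
By \eqref{euler}, the last expression is $F_{nd}(u)$. The substitution $s=(1-t)/(1+ut)$ turns
the last integral into $(1+u)^{-n-\mu}\int_0^1dt\,t^{-1/2}(1-t)^{n-1}(1+ut)^\mu$. Since
$(1+ut)/(1+u)=1-w+wt$, the second identity follows. \fine

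\head{Proof of Prop. \ref{pupper}, items i) and ii).}
Write $G=G_{nd}$. For $f,g\in H^n$, the Cauchy--Schwarz inequality gives, pointwise,
\[
|\FF f*\FF g|^2\leqs(G*G)\,\Big(\frac{|\FF f|^2}G*\frac{|\FF g|^2}G\Big).
\]
The last factor has integral $\|f\|_n^2\|g\|_n^2$, and $(2\pi)^{-d}(G*G)(k)/G(k)=\Sn(|k|^2/4)$ by
Lemma \ref{lconv}. Dividing by $(2\pi)^dG$ and integrating, we get \eqref{kplus}. The same Lemma
gives
\begin{equation}\label{sphi}
\Sn(u)=\frac{C_{nd}}{(4\pi)^{d/2}}\,(1+3w)^n\,\Phi(w),\qquad w=\frac u{1+u}\in[0,1).
\end{equation}
The right hand side is positive and continuous for $w\in[0,1]$, so $\Sn$ is bounded. Its values
at $w=0$ and $w=1$ are those in \eqref{ends}, because $4^nC_{nd}\Phi(1)=2\Gamma(\nu)/\Gamma(n)$
by the duplication formula.

If $\nu\leqs1/2$, then $\mu\leqs0$ and the integrand of \eqref{phi} is nondecreasing in $w$.
Hence $\Sn$ is increasing, and \eqref{asmall} is read off from \eqref{ends}. \fine

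For item iii) we consider the integral appearing in \eqref{sphi}, namely
\[
J(w):=\int_0^1dt\;t^{-1/2}(1-t)^{n-1}(1+3w)^n(1-w+wt)^\mu,
\]
and we set $\delta:=n-\mu=(d+1)/2$, $N:=n+\mu$, $a:=n-\mu/2$.

\begin{prop}\label{lkey}
\textbf{Lemma.} If $\mu>0$ and $N>12$, then
\begin{equation}\label{key}
\sqrt{\frac\pi a}\,\Big(1-\frac{3N}{4a^2}\Big)\leqs\frac{3^\mu}{2^N}\,J\Big(\frac13\Big)
\leqs\frac{3^\mu}{2^N}\max_{0\leqs w\leqs1}J(w)\leqs e^{\delta^2/(4\mu)}\sqrt{\frac{4\pi}{N-12}}\,.
\end{equation}
\end{prop}
\textbf{Proof.} \textsl{Step 1. The last inequality.} For $t,w\in[0,1]$, the numbers
\[
X:=(1-t)(1+3w),\qquad Y:=3(1-w+wt)
\]
are nonnegative and have sum $4-t$. So $X=m(1+\tau)$ and $Y=m(1-\tau)$, with
$m:=2(1-t/4)\geqs3/2$ and $|\tau|\leqs1$. Also, $1+3w\leqs X+4t\leqs m(1+\tau+3t)$. Applying
$1+z\leqs e^z$ to each factor, and noting that $\delta\geqs1$, we find
\begin{align*}
(1+3w)X^{n-1}Y^\mu&\leqs2^N(1-t/4)^N(1+\tau+3t)(1+\tau)^{\delta-1}(1-\tau^2)^\mu\\
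&\leqs2^Ne^{-(N/4-3)t+\delta\tau-\mu\tau^2}\leqs2^Ne^{\delta^2/(4\mu)}e^{-(N/4-3)t}.
\end{align*}
The left hand side, multiplied by $t^{-1/2}$, is the integrand of $3^\mu J(w)$. It remains to use
$\int_0^{+\infty}dt\,t^{-1/2}e^{-ct}=\sqrt{\pi/c}$ with $c=N/4-3$.

\noindent\textsl{Step 2. The first inequality.} We have
$3^\mu2^{-N}J(1/3)=\int_0^1dt\,t^{-1/2}(1-t)^{n-1}(1+t/2)^\mu$. From $1-z\leqs e^{-z}$ we get
$1+z\geqs(1-z^2)e^z$ for $z\geqs-1$. Taking $z=-t$ and $z=t/2$, and then using Bernoulli's
inequality, we obtain for $t\in[0,1]$
\[
(1-t)^{n-1}(1+t/2)^\mu\geqs(1-t^2)^Ne^{-at}\geqs(1-Nt^2)\,e^{-at}.
\]
The last function is negative for $t>1$. Therefore the integral is at least
$\int_0^{+\infty}dt\,t^{-1/2}(1-Nt^2)e^{-at}$, which is the first member of \eqref{key}. \fine

\head{Proof of Prop. \ref{pupper}, item iii).}
Since $N=2n-\delta$, $a=(n+\delta)/2$ and $\mu=n-\delta$, both outer members of \eqref{key} are
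$\sqrt{2\pi/n}\,[1+O(1/n)]$. Moreover, $2^N3^{-\mu}=(3/2)^\delta(4/3)^n$. By \eqref{sphi} and
\eqref{gam},
\[
\frac{\Sn(u)}{J(w)}=\frac{C_{nd}}{(4\pi)^{d/2}\,\Be(n,\frac12)}
=\frac{\sqrt{n/\pi}}{(8\pi n)^{d/2}}\Big[1+O\Big(\frac1n\Big)\Big],
\]
and $w=1/3$ corresponds to $u=1/2$. Thus $\Sn(1/2)$ and $\sup\Sn$ both equal, up to factors
$1+O(1/n)$,
\[
\frac{\sqrt2\,(3/2)^\delta}{(8\pi n)^{d/2}}\Big(\frac43\Big)^n=T_d^2\,\frac{(4/3)^n}{n^{d/2}}.
\]
This is \eqref{alarge}. \fine

\head{Remark.}
Lemma \ref{lkey} says more than \eqref{alarge}: it bounds $K^+_{nd}$ from both sides, with no
unspecified constants, for every $n$ with $\mu>0$ and $N>12$.

\section{Proofs for the Bessel lower bounds on $\boma{K_{nd}}$.}\label{sbes}
\textbf{Proof of Prop. \ref{pbes}, item i).}
By scaling and Lemma \ref{lconv},
\[
\FF g_\la(k)=\frac{G_{nd}(k/\la)}{\la^d},\qquad
\FF(g_\la^2)(k)=\frac{C_{nd}}{2^{d/2}\la^d}\,F_{nd}\Big(\frac{|k|^2}{4\la^2}\Big).
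\]
So \eqref{b1} and \eqref{b2} follow from \eqref{rad} and \eqref{intE}. For $n\in\N$, expanding
$(1+\la^2u)^n$ in \eqref{intE} and using \eqref{beta} gives \eqref{b3}. For $\mu\in\N$, expanding
$(1-w(1-t))^\mu$ in \eqref{phi} gives $\Phi(w)=\sum_{\ell=0}^\mu a_\ell w^\ell$, that is,
$F_{nd}(u)=\sum_{\ell=0}^\mu a_\ell u^\ell(1+u)^{-n-\ell}$. Then \eqref{b2} and \eqref{intE}
give \eqref{b4}. \fine

\begin{prop}\label{lbes}
\textbf{Lemma.} For $0<\nu\leqs1/2$ and $0<\ep\leqs1$,
\[
0\leqs(P-\nu)\,\ep^\nu\leqs P-\nu\,\Phi(1-\ep)\leqs Q\,\ep^\nu.
\]
\end{prop}
\textbf{Proof.} Differentiate \eqref{phi} at $w=1-\ep$ and substitute $t=\ep\rho/(1+\ep\rho)$. The
result is
\[
\Phi'(1-\ep)=\ep^{\nu-1}R(\ep),\qquad
R(\ep):=\frac{-\mu}{\Be(n,\frac12)}\int_0^{+\infty}d\rho\,
\frac{\rho^{-1/2}(1+\rho)^{\mu-1}}{(1+\ep\rho)^{n+\nu}}.
\]
The function $R$ is nonnegative and nonincreasing, and $R(0)=Q$ by \eqref{beta}. Since
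$P=\nu\Phi(1)$, integration of $\Phi'$ gives
\[
\frac{P-\nu\,\Phi(1-\ep)}{\ep^\nu}=\nu\int_0^1dz\,z^{\nu-1}R(\ep z).
\]
This quantity is nonnegative, nonincreasing in $\ep$ and at most $R(0)$. At $\ep=1$ it equals
$P-\nu$. \fine

\head{Proof of Prop. \ref{pbes}, item ii).}
Put $\Delta:=P-\nu\Phi(1-\ep)$. Lemma \ref{lbes} implies
\[
\nu^2\Phi(1-\ep)^2=(P-\Delta)^2\geqs P^2-2PQ\,\ep^\nu+q^2\ep^{2\nu}.
\]
Indeed, if $P\geqs Q$ we square $P-\Delta\geqs P-Q\ep^\nu\geqs0$; if $P<Q$ we bound $-2P\Delta$ and
$\Delta^2$ separately. Now take $\ep=1/(1+u)$, so that $F_{nd}(u)=\ep^n\Phi(1-\ep)$. Then
\eqref{b2} and \eqref{intE} give $\|g_\la^2\|_n^2\geqs\Gn(\la)$.

Let $\nu\to0^+$. The function $F(-n,\frac d2,\frac d2+j\nu;1-\la^2)$ is analytic in $\nu$ and
equals $\la^d$ at $\nu=0$. Hence
\[
E_n(\tfrac d2,j\nu;\la)=\frac{\la^d}{j\nu}\,[1+O(\nu)]\qquad(j=1,2,3).
\]
Furthermore, $P$ and $Q$ are analytic at $\nu=0$ with the same positive value, so $Q$ and $q$
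are both $P\,[1+O(\nu)]$. Finally, $C_{nd}P=2^{1-2n}\Gamma(1+\nu)/\Gamma(n)$ by the duplication
formula. Thus
\[
\Gn(\la)=\frac{2^{2-d}\,\omega_d}{\Gamma(d/2)^2\,\nu^3}\Big[1-1+\frac13+O(\nu)\Big],\qquad
\|g_\la\|_n^2=\frac{\omega_d}\nu\,[1+O(\nu)].
\]
So $\Gn(\la)/\|g_\la\|_n^4=\frac23M_d^2\,\nu^{-1}[1+O(\nu)]$, which is \eqref{b5}. \fine

\section{Proofs for the Fourier lower bounds on $\boma{K_{nd}}$.}\label{sfou}
\textbf{Proof of Prop. \ref{pfou}, item i).}
With $\eta:=(1,0,\dots,0)$ we have $\FF f_{p\sigma}(k)=\sigma^{-d/2}e^{-|k-p\eta|^2/(2\sigma)}$, so
\begin{equation}\label{fnorm}
\|f_{p\sigma}\|_n^2=\frac1{\sigma^d}\int_{\R^d}dk\,(1+|k|^2)^n\,e^{-|k-p\eta|^2/\sigma}.
\end{equation}
Eq. \eqref{f1} is this integral in polar coordinates, by Poisson's formula
$\int_{|\xi|=1}d\xi\,e^{z\xi_1}=(2\pi)^{d/2}z^{1-d/2}I_{d/2-1}(z)$, $z>0$ (\cite{Wat}, \S3.71; for
$d=1$ both sides are $2\cosh z$). For \eqref{f2}, write $k=(k_1,k')$, expand
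$(1+k_1^2+|k'|^2)^n$, and use the Gaussian moments
\begin{align*}
\int_\R dk_1\,k_1^{2j}e^{-(k_1-p)^2/\sigma}
&=\sqrt{\pi\sigma}\sum_{i=0}^j\binom{2j}{2i}(2i-1)!!\Big(\frac\sigma2\Big)^ip^{2j-2i},\\
\int_{\R^{d-1}}dk'\,|k'|^{2m}e^{-|k'|^2/\sigma}&=(\pi\sigma)^{(d-1)/2}\Big(\frac{d-1}2\Big)_m\sigma^m
\end{align*}
with $m=\ell-j$. \fine

\begin{prop}\label{lfou}
\textbf{Lemma.} Fix $r>0$, and let $b:=1+r^2$, $p:=r/2$, $\sigma:=b/(2n)$. For $n\to+\infty$,
\[
\|f_{p\sigma}\|_n^2=\Big(\frac{4\pi n}b\Big)^{d/2}\sqrt{\frac b{1+3r^2}}\;b^ne^{-nr^2/(2b)}
\Big[1+O\Big(\frac1n\Big)\Big].
\]
\end{prop}
\textbf{Proof.} In \eqref{fnorm} put $k=r\eta+h$ and $Z:=(2rh_1+|h|^2)/b$. Then $1+|k|^2=b(1+Z)$
and $|k-p\eta|^2/\sigma=n\,[Z+|h|^2/b+r^2/(2b)]$. Therefore
\[
\|f_{p\sigma}\|_n^2=\Big(\frac{2n}b\Big)^db^ne^{-nr^2/(2b)}\int_{\R^d}dh\,e^{-n|h|^2/b}e^{-n\psi(h)},
\qquad\psi:=Z-\log(1+Z).
\]
Since $1+Z\geqs1/b$, the function $\psi$ is smooth, nonnegative and of at most quadratic growth.
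Its Taylor series starts with $\psi_2:=2r^2h_1^2/b^2$, followed by a homogeneous cubic $\psi_3$.
So $\psi-\psi_2=O(|h|^3)$ and $\psi-\psi_2-\psi_3=O(|h|^4)$ on all of $\R^d$. For $y,y_0\geqs0$,
Taylor's formula gives $|e^{-y}-e^{-y_0}(1-y+y_0)|\leqs(y-y_0)^2/2$. Taking $y=n\psi$ and
$y_0=n\psi_2$, we obtain, uniformly in $h$ and $n$,
\[
e^{-n\psi}=e^{-n\psi_2}(1-n\psi_3)+O(n|h|^4+n^2|h|^6).
\]
Integrate this against $e^{-n|h|^2/b}$. The term with $\psi_3$ is odd and gives $0$, the remainder
gives $O(n^{-d/2-1})$, and the Gaussian term gives $(\pi b/n)^{d/2}(1+2r^2/b)^{-1/2}$. \fine

\head{Proof of Prop. \ref{pfou}, item ii).}
Let $(p,\sigma)=(1/(2\sqrt2),\,3/(4n))$. Lemma \ref{lfou} applies to $(p,\sigma)$ with $r^2=1/2$,
and to $(2p,2\sigma)$ with $r^2=2$. Up to factors $1+O(1/n)$, the squared norms of $f_{p\sigma}$
and $f_{2p,2\sigma}$ are therefore
\[
\Big(\frac{8\pi n}3\Big)^{d/2}\sqrt{\frac35}\,\Big(\frac32\Big)^ne^{-n/6}
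\qquad\mbox{and}\qquad
\Big(\frac{4\pi n}3\Big)^{d/2}\sqrt{\frac37}\;3^ne^{-n/3}.
\]
Dividing the square root of the second by the first, and using
$T_d=3^{1/4}(3/(16\pi))^{d/4}$, we get \eqref{f3}. \fine

\end{document}
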